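# Weakly admissible vector equilibrium problems: a sum-of-squares proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Kuijlaars proved that the energy of a weakly admissible vector equilibrium problem has compact sublevel sets and is strictly convex where it is finite. We give a short proof that uses no result from potential theory and no Fourier analysis. The Taylor series of the logarithm expresses the interaction energy, including its infinite values, as a sum of nonnegative continuous quadratic forms. Both assertions follow from this identity. The proof works in every dimension.

## 1. The theorem

We work in $\mathbb R^p$, $p\ge1$. The setting of Hardy and Kuijlaars [HK] is $\mathbb R^2=\mathbb C$. Measures are finite, positive and Borel. For a closed set $\Delta$, let $\mathcal M_m(\Delta)$ be the set of measures on $\Delta$ of mass $m$, with the weak topology given by bounded continuous functions.

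Fix a real symmetric positive definite $d\times d$ matrix $C=(c_{ij})$. For $i=1,\dots,d$, fix a closed set $\Delta_i\subset\mathbb R^p$, a mass $m_i>0$, and a lower semicontinuous function $V_i:\Delta_i\to\mathbb R\cup\{+\infty\}$. The sets may overlap arbitrarily. Put

$$
W_i(x)=V_i(x)-\Big(\sum_{j}c_{ij}m_j\Big)\log(1+|x|^2).
$$

We assume *weak admissibility*: $\liminf_{|x|\to\infty,\,x\in\Delta_i}W_i(x)>-\infty$ whenever $\Delta_i$ is unbounded. By lower semicontinuity, this says exactly that every $W_i$ is bounded below.

The chordal distance and its logarithmic energy are

$$
\chi(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad
E(\mu,\nu)=\iint\log\frac1{\chi(x,y)}\,d\mu(x)\,d\nu(y).
$$

Write $E(\mu)=E(\mu,\mu)$. For $\boldsymbol\mu=(\mu_1,\dots,\mu_d)$ in $\mathcal M=\prod_i\mathcal M_{m_i}(\Delta_i)$, set $L(\boldsymbol\mu)=\sum_i\int W_i\,d\mu_i$ and

$$
J(\boldsymbol\mu)=
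\begin{cases}
\displaystyle\sum_{i,j}c_{ij}E(\mu_i,\mu_j)+L(\boldsymbol\mu)&\text{if all }E(\mu_i)<\infty,\\
+\infty&\text{otherwise.}
\end{cases}
$$

The proof will show that the mixed energies are finite in the first case.

For $p=2$ this is exactly the functional of [HK, Definition 2.5], in the notation of [K, §2.1] up to renaming. Indeed, the inverse stereographic projection $T$ used in [HK] satisfies $|T(x)-T(y)|=\chi(x,y)$, and the external fields on the sphere pull back to the $W_i$.

**Theorem** ([HK, Theorem 2.6] for $p=2$).

**(a)** *For every $\alpha\in\mathbb R$, the set $\{\boldsymbol\mu\in\mathcal M:J(\boldsymbol\mu)\le\alpha\}$ is compact. In particular, $J$ is lower semicontinuous.*

**(b)** *$J$ is strictly convex on the set where it is finite.*

The positive capacity hypotheses of [HK] are needed only to ensure that $J\not\equiv+\infty$; see Section 4.

## 2. Previous work and what is new

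The difficulty is lower semicontinuity. If $c_{ij}<0$ and the sets $\Delta_i,\Delta_j$ meet, the term $c_{ij}E(\mu_i,\mu_j)$ is in general only *upper* semicontinuous.

Nikishin and Sorokin [NS, Chapter 5] treat compact sets and exclude this case. Beckermann, Kalyagin, Matos and Wielonsky [BKMW] allow it, as well as certain semidefinite matrices, but require strongly confining fields on unbounded sets. Hardy and Kuijlaars simplified and extended their method to obtain the theorem above.

The proof in [HK] is the simplest proof of the full theorem that I know. Later applications such as [DKM, K] quote the result. The treatments of weakly confining fields in [BLW, DZ] concern a single measure, where the difficulty does not arise. The proof in [HK] uses:

1. the theorem of Cegrell, Kołodziej and Levenberg [CKL] on strict positivity of the logarithmic energy of signed measures of mass zero;
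2. a Cholesky factorization, a scalar equilibrium measure, Frostman's theorem and properties of polar sets, for semicontinuity at points of infinite energy;
3. a translation of the measures into an extra dimension and a double limit, for semicontinuity at points of finite energy;
4. a reduction to unit masses and a transfer of weak topologies between the plane and the sphere.

**The contribution of this note is a proof that needs none of these steps.** It rests on identity (3) below, which holds at points of finite and infinite energy alike. The positivity statement in item 1 becomes a by-product.

The ingredients of the expansion are classical. Power series in an inner product with nonnegative coefficients appear in Schoenberg's work on positive definite kernels [Sch]. Expanding them into monomials and applying the Stone–Weierstrass theorem is a device I take from Steinwart [St]. Brauchart uses inner-product expansions for discrete logarithmic energy (see [M, §2]). Series expansions also give strict positive definiteness of chordal kernels in [ADGMS]. For $p=2$, the map $u$ below is the usual embedding of $\mathbb{CP}^1$ by rank-one projections. What is new, to my knowledge, is the use of such an expansion to prove the vector theorem.

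Apart from monotone convergence and the Cauchy–Schwarz inequality, we use three textbook facts. For the first two see [B, §§2 and 5].

- **Portmanteau theorem.** If $W$ is lower semicontinuous and bounded below on $\Delta$, then $\mu\mapsto\int W\,d\mu$ is lower semicontinuous on $\mathcal M_m(\Delta)$.
- **Prokhorov's theorem.** A family in $\mathcal M_m(\Delta)$ has compact closure if $\mu(\{|x|>R\})\to0$ uniformly over the family as $R\to\infty$.
- **Weierstrass's theorem.** Polynomials are dense in the continuous functions on a compact subset of Euclidean space. Hence a measure on such a set is determined by its integrals of polynomials.

## 3. Proof of the theorem

**Step 1: expand the kernel.** Define

$$
u(x)=(u_0(x),\dots,u_{p+1}(x))=\frac{(1,\ \sqrt2\,x,\ |x|^2)}{1+|x|^2}\in\mathbb R^{p+2}.
$$

Then

$$
u(x)\cdot u(y)=\frac{1+2x\cdot y+|x|^2|y|^2}{(1+|x|^2)(1+|y|^2)}=1-\chi(x,y)^2 .
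$$

In particular $|u(x)|=1$. The numerator is at least $(1-|x||y|)^2$, so $0\le u(x)\cdot u(y)\le1$. The Taylor series of $-\frac12\log(1-s)$ gives

$$
\log\frac1{\chi(x,y)}=\sum_{n\ge1}\frac{(u(x)\cdot u(y))^n}{2n}.
$$

All terms are nonnegative, and both sides are $+\infty$ when $x=y$.

For a word $w=(w_1,\dots,w_n)\in\{0,\dots,p+1\}^n$ of length $|w|=n\ge1$, put

$$
f_w=\frac{u_{w_1}\cdots u_{w_n}}{\sqrt{2n}},\qquad \hat\mu(w)=\int f_w\,d\mu .
$$

Each $f_w$ is bounded and continuous. The $n$th term of the series equals the finite sum $\sum_{|w|=n}f_w(x)f_w(y)$. By monotone convergence in $n$, for all measures $\mu,\nu$,

$$
E(\mu,\nu)=\sum_{n\ge1}\ \sum_{|w|=n}\hat\mu(w)\,\hat\nu(w)\ \in[0,+\infty].\tag{1}
$$

**Step 2: expand the functional.** Let $Q(v)=v^{t}Cv$, and choose $\lambda>0$ with $Q(v)\ge\lambda|v|^2$ on $\mathbb R^d$. Write $\hat{\boldsymbol\mu}(w)=(\hat\mu_1(w),\dots,\hat\mu_d(w))$. By (1),

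$$
\sum_wQ(\hat{\boldsymbol\mu}(w))\ \ge\ \lambda\sum_i\sum_w\hat\mu_i(w)^2\ =\ \lambda\sum_iE(\mu_i).\tag{2}
$$

We claim that

$$
\boxed{\ J(\boldsymbol\mu)=\sum_wQ(\hat{\boldsymbol\mu}(w))+L(\boldsymbol\mu)\quad\text{for every }\boldsymbol\mu\in\mathcal M.\ }\tag{3}
$$

If some $E(\mu_i)$ is infinite, both sides are $+\infty$, by (2) and because $L$ is bounded below. Otherwise every $\hat\mu_i$ is square summable. By Cauchy–Schwarz, each series $\sum_w\hat\mu_i(w)\hat\mu_j(w)$ then converges absolutely, and by (1) its sum is $E(\mu_i,\mu_j)$. Multiplying by $c_{ij}$ and summing gives (3).

**Step 3: proof of (a).** The series in (3) has continuous nonnegative terms. It is the supremum of its finite partial sums, so it is lower semicontinuous. So is $L$, by the portmanteau theorem. Hence $\{J\le\alpha\}$ is closed.

Let $\beta\in\mathbb R$ be a lower bound for $L$. If $|x|,|y|>R>2$, then $\chi(x,y)\le(|x|+|y|)/(|x||y|)\le2/R$. Since $\log(1/\chi)\ge0$ everywhere, (2) and (3) show that on $\{J\le\alpha\}$,

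$$
\mu_i(\{|x|>R\})^2\,\log\frac R2\ \le\ E(\mu_i)\ \le\ \frac{\alpha-\beta}{\lambda}\qquad(i=1,\dots,d).
$$

By Prokhorov's theorem, the closed set $\{J\le\alpha\}$ lies in a product of compact sets. It is therefore compact.

**Step 4: proof of (b).** Suppose that $J(\boldsymbol\mu)$ and $J(\boldsymbol\nu)$ are finite, and let $0<t<1$. All the $\hat\mu_i$ and $\hat\nu_i$ are square summable. Since $Q$ is quadratic and $L$ is affine, (3) gives

$$
J(t\boldsymbol\mu+(1-t)\boldsymbol\nu)
=tJ(\boldsymbol\mu)+(1-t)J(\boldsymbol\nu)
-t(1-t)\sum_wQ\big(\hat{\boldsymbol\mu}(w)-\hat{\boldsymbol\nu}(w)\big).
$$

The last sum is positive unless $\hat\mu_i=\hat\nu_i$ for all $i$. In that case, the image measures $u_*\mu_i$ and $u_*\nu_i$ on the unit sphere have the same integral against every nonconstant monomial. They also have the same mass $m_i$, so they are equal by Weierstrass's theorem. The map $u$ has a continuous left inverse on $\{u_0>0\}$, namely $x=(u_1,\dots,u_p)/(\sqrt2\,u_0)$. Hence $\mu_i=\nu_i$ for all $i$. This proves strict convexity. $\qquad\blacksquare$

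## 4. Consequences

The other principal statements of [HK] follow directly.

**Existence and uniqueness** ([HK, Corollary 2.7]). *The functional $J$ has a unique minimizer on every closed convex subset of $\mathcal M$ on which it is not identically $+\infty$. This applies to $\mathcal M$ itself if each $V_i$ is finite on a set of positive capacity.*

*Proof.* Part (a) gives existence and part (b) gives uniqueness. The capacity hypothesis provides a nonzero compactly supported measure $\sigma_i$ of finite logarithmic energy carried by $\{V_i<\infty\}$. Compact support implies that $E(\sigma_i)<\infty$ as well. For large $N$, the restriction of $\sigma_i$ to $\{W_i\le N\}$ is nonzero. Its energy $E$ is finite because the kernel is nonnegative. Rescaling these restrictions to masses $m_i$ gives a point where $J$ is finite. $\blacksquare$

**Compact sets in $\mathbb R^p$** ([HK, Theorems 3.2 and 3.4]). Let $I(\mu,\nu)=\iint\log\frac1{|x-y|}\,d\mu(x)\,d\nu(y)$ and $\ell(x)=\log(1+|x|^2)$. If $\ell$ is integrable with respect to $\mu$ and $\nu$, then

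$$
E(\mu,\nu)=I(\mu,\nu)+\tfrac12\|\nu\|\int\ell\,d\mu+\tfrac12\|\mu\|\int\ell\,d\nu,\tag{4}
$$

where $\|\cdot\|$ denotes total mass. When the $\Delta_i$ are compact, weak admissibility is automatic, and (4) gives

$$
J(\boldsymbol\mu)=\sum_{i,j}c_{ij}I(\mu_i,\mu_j)+\sum_i\int V_i\,d\mu_i ,
$$

with the value $+\infty$ if some $I(\mu_i,\mu_i)$ is infinite. Those two theorems are therefore special cases of the results above.

**Positivity of the logarithmic energy** ([HK, Proposition 3.1], taken there from [CKL]). Let $\mu,\nu$ be compactly supported, with finite energy and equal mass. The integrals of $\ell$ in (4) cancel when we expand the energy of $\mu-\nu$, so (1) yields

$$
I(\mu-\nu,\mu-\nu)=\sum_w\big(\hat\mu(w)-\hat\nu(w)\big)^2\ \ge0 .
$$

By the argument in Step 4, equality holds only if $\mu=\nu$.

## References

[ADGMS] A. Anderson, M. Dostert, P. J. Grabner, R. W. Matzke, T. A. Stepaniuk, *Riesz and Green energy on projective spaces*, arXiv:2204.04015.

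[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BKMW] B. Beckermann, V. Kalyagin, A. C. Matos, F. Wielonsky, *Equilibrium problems for vector potentials with semidefinite interaction matrices and constrained masses*, Constr. Approx. 37 (2013), 101–134; arXiv:1105.3088.

[BLW] T. Bloom, N. Levenberg, F. Wielonsky, *Logarithmic potential theory and large deviation*, arXiv:1407.7481.

[CKL] U. Cegrell, S. Kołodziej, N. Levenberg, *Two problems on potential theory for unbounded sets*, Math. Scand. 83 (1998), 265–276.

[DKM] M. Duits, A. B. J. Kuijlaars, M. Y. Mo, *Asymptotic analysis of the two matrix model with a quartic potential*, arXiv:1210.0097.

[DZ] E. Dimitrov, H. Zhang, *A global large deviation principle for discrete β-ensembles*, arXiv:2203.03026.

[HK] A. Hardy, A. B. J. Kuijlaars, *Weakly admissible vector equilibrium problems*, J. Approx. Theory 164 (2012), 854–868; arXiv:1110.6800.

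[K] A. B. J. Kuijlaars, *A vector equilibrium problem for Muttalib–Borodin biorthogonal ensembles*, SIGMA 12 (2016), 065; arXiv:1604.03070.

[M] M. Manskova, *Open problems UP24*, arXiv:2504.04845; §2 contributed by J. Brauchart.

[NS] E. M. Nikishin, V. N. Sorokin, *Rational Approximations and Orthogonality*, Transl. Math. Monogr. 92, Amer. Math. Soc., 1991.

[Sch] I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. 9 (1942), 96–108.

[St] I. Steinwart, *On the influence of the kernel on the consistency of support vector machines*, J. Mach. Learn. Res. 2 (2001), 67–93.
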